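\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=30truemm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\tl}[1]{\tilde{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
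\numberwithin{equation}{section}

\title[Local newforms for odd unitary groups: a short proof]
{A short proof of the local newform theorem for unramified odd unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Atobe--Oi--Yasuda on local newforms
for tempered representations of the unramified unitary group $\UU_{2n+1}$.
Their fundamental lemma is obtained by inverting the norm map
with one explicit Laurent polynomial.
Their appeal to the local Gan--Gross--Prasad conjecture
is replaced by an argument with Jacquet modules and one Hecke operator.
\end{abstract}

\maketitle

\section{Introduction}
A theory of \emph{local newforms} singles out a line in a generic representation
of a $p$-adic group, namely the space of vectors fixed by a compact open subgroup
whose level is the conductor.
The following cases form the background of this paper.

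\begin{itemize}
\item
For general linear groups, newforms are due to Casselman \cite{C1}
and Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS,J},
and the oldforms were counted by Reeder \cite{Re}.
\item
In low rank, $\mathrm{PGSp}_4$ was settled by Roberts--Schmidt \cite{RS},
and unramified $\UU(2,1)$ by Miyauchi in a series of papers including \cite{Mi}.
\item
For $\mathrm{SO}_{2n+1}$, a conjecture of Gross has been studied
by Tsai \cite{Ts} and Cheng \cite{Ch2}.
\item
Tempered representations of unramified $\UU_{2n+1}$ were treated
by Atobe--Oi--Yasuda \cite{AOY}.
Starting from their theorem, Cheng \cite{Ch1} dealt with
all generic representations and with oldforms.
\end{itemize}
\vskip 10pt

Our purpose is to simplify the proof of the theorem of \cite{AOY}, which we now recall.
Let $F$ be a finite extension of $\mathbb{Q}_p$ with $p>2$,
and let $E$ be its unramified quadratic extension,
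with ring of integers $\oo_E$ and maximal ideal $\pp_E$.
Write $J_N$ for the antidiagonal matrix of size $N$
whose $(i,N+1-i)$-entry is $(-1)^{i-1}$, and put
\[
G=\GL_{2n+1}(E),\qquad
H=\UU_{2n+1}=\{g\in G \mid gJ_{2n+1}{}^t\overline{g}=J_{2n+1}\}.
\]
For $m\geq 0$, let $\K_m$ be the group of matrices in
\[
\bordermatrix{
&n&1&n \cr
n&\oo_E&\oo_E&\pp_E^{-m}\cr
1&\pp_E^m&1+\pp_E^m&\oo_E\cr
n&\pp_E^m&\pp_E^m&\oo_E
}
\]
with determinant in $\oo_E^\times$, and let $\K_{m,H}=\K_m\cap H$.
In particular $\K_0=\GL_{2n+1}(\oo_E)$.

\begin{thm}[{\cite[Theorem 1.1]{AOY}}]\label{main1}
The following hold for every irreducible tempered representation $\pi$ of $H$.
\begin{enumerate}
\item
Unless $\pi$ is generic, $\pi^{\K_{m,H}}$ vanishes for every $m\geq0$.
\item
If $\pi$ is generic and its $L$-parameter $\phi$ has conductor $c(\phi)$,
then $\pi^{\K_{m,H}}$ is zero for $m<c(\phi)$,
one-dimensional for $m=c(\phi)$, and nonzero for $m>c(\phi)$.
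\end{enumerate}
\end{thm}

In \cite{AOY}, assertion (1) is deduced from the local Gan--Gross--Prasad conjecture,
a deep theorem of Beuzart-Plessis \cite{BP1,BP2,BP3}.
The recent proof of the analogue for $\mathrm{SO}_{2n+1}$ in \cite[Section 2]{Ch2}
takes the same route.
We keep the starting point of \cite{AOY},
that $\K_{m,H}$ contains a hyperspecial subgroup of $\UU_{2n}$,
but we use neither that conjecture nor the local Langlands correspondence.
Instead, we compare the sizes of exponents.
An unramified representation of $\UU_{2n}$ always has an exponent
whose coordinates have absolute value $\geq1$,
whereas the central exponents of a tempered $\pi$, normalized in the same way,
have absolute value $<1$.
Hence a suitable Hecke operator of $\GL_n(E)$ turns a fixed vector
into a vector which dies in all proper Jacquet modules of $\pi$,
but which is still detected by some character of the maximal unipotent subgroup.
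That character must be non-degenerate.
\vskip 10pt

For assertion (2), we follow the strategy of \cite{AOY},
which is to carry the newforms of $G$ over to $H$ by twisted endoscopy.
Let $\theta$ be the involution of $G$ defining $H$.
The main work is to prove the following \emph{fundamental lemma}.

\begin{thm}[{\cite[Theorem 1.2]{AOY}}; see Theorem \ref{transfer}]\label{main2}
For every $m\geq0$, the functions
$\vol(\K_m)^{-1}\one_{\K_m\rtimes\theta}$ on $G\rtimes\theta$ and
$\vol(\K_{m,H})^{-1}\one_{\K_{m,H}}$ on $H$
have matching orbital integrals.
\end{thm}

Its proof fills Sections 2 and 3 and the appendix of \cite{AOY}.
It involves topological Jordan decompositions, descent to centralizers,
a twisted form of a conjugacy theorem of Kottwitz, and faithfully flat descent.
We need none of these.
We write down a Laurent polynomial $P$ such that $\gamma\mapsto P(\gamma)$
inverts the norm map, preserves centralizers,
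and identifies the conjugacy classes of $\K_{m,H}$
with the twisted conjugacy classes of $\K_m$.
The two orbital integrals then agree term by term.
The same proof works for a large class of compact open subgroups, in any dimension.
\vskip 10pt

Several of our ideas come from earlier work.

\begin{itemize}
\item
The closest predecessor of our proof of Theorem \ref{main2}
is Kottwitz's treatment of unit elements in base change \cite{K},
a $p$-adic counterpart of the norm bijection of Shintani \cite{Sh}.
Kottwitz also compares the two sides by a bijection.
He works over the completed maximal unramified extension,
with bounded open subgroups for which Lang's theorem holds,
and his method should apply to $\K_m$ as well.
We do not use it, since our bijection is given by a formula over $E$.
\item
The norm equation is solved inside the ring $\oo_E[\gamma]$
already in \cite[Appendix A]{AOY},
where this is needed for topologically semisimple $\gamma$ after descent.
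Our point is that such a solution makes the descent unnecessary.
\item
Reducing sesquilinear forms with a given asymmetry to hermitian elements,
as in Section \ref{sec.proof}, is a classical device; see \cite[Section 5]{BM}.
\item
The passage to the mirabolic group in Section \ref{sec.generic}
goes back to Gelbart--Piatetski-Shapiro \cite{GPSR},
and has been applied to newforms in \cite{RS,Mi,Ts,Ch2}.
Modifying a vector by the spherical Hecke algebra of a smaller general linear group
is an idea from \cite{JPSS,Re}.
\end{itemize}
\vskip 10pt

No result proved in \cite{AOY} is assumed.
Besides the standard facts on $p$-adic groups recalled in Section \ref{sec.generic},
we rely on Mok's local Langlands correspondence (which is needed to define $c(\phi)$),
the uniqueness of the generic member of an $L$-packet,
and the theory of newforms for $\GL_{2n+1}(E)$.
These three inputs are also used in \cite{AOY},
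and here they enter only in Theorem \ref{main1} (2).
\vskip 10pt

The plan is the following.
Section \ref{sec.matching} reduces Theorem \ref{main2}
to a proposition on conjugacy classes,
which is proved in Section \ref{sec.norm}.
Section \ref{sec.newforms} contains the proof of Theorem \ref{main1}.

\subsection*{Notation}
We write $x\mapsto\overline{x}$ for the conjugation of $E/F$.
For a Laurent polynomial $R$ over $E$,
conjugating the coefficients gives $\overline{R}$.
Let $\oo_F$ be the ring of integers of $F$ and $\varpi$ a uniformizer of $F$.
The residue fields $k_F$ and $k_E$ have $q$ and $q^2$ elements.
As $E/F$ is unramified, we can fix $\alpha\in\oo_E$ and $\epsilon\in\oo_E^\times$ with
\[
\alpha+\overline{\alpha}=1,\qquad \overline{\epsilon}=-\epsilon.
\]
We also fix an additive character $\psi_E$ of $E$
which is trivial on $\oo_E$ and non-trivial on $\pp_E^{-1}$.
Representations are smooth and complex,
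and $\tau_V$ denotes the space of $V$-coinvariants of $\tau$,
with no normalization.
The hypothesis $p>2$ plays no role in our own arguments.
We keep it so that the conventions on endoscopy are exactly those of \cite{AOY}.

\section{Matching of orbital integrals}\label{sec.matching}
This section states a general form of Theorem \ref{main2}
and reduces it to Proposition \ref{bij}.
Here and in Section \ref{sec.norm}, the size $N\geq1$ of the matrices is arbitrary.

\subsection{Groups}\label{sec.groups}
The formula $x^*=J_N{}^t\overline{x}J_N^{-1}$
defines a conjugate-linear anti-involution of $\M_N(E)$.
Put
\[
G=\GL_N(E),\quad \theta(g)=(g^*)^{-1},\quad
\tl{G}=G\rtimes\theta,\quad H=\{g\in G\mid gg^*=1\}.
\]
Let $\fa\subset\M_N(E)$ be an $\oo_E$-lattice with $\fa\fa\subset\fa$ and $\fa^*=\fa$,
and set
\[
K=\{x\in1+\fa\mid\det x\in\oo_E^\times\},\qquad K_H=K\cap H.
\]
The ring $\oo_E+\fa$ is finite over $\oo_E$.
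So the characteristic polynomial of $x\in K$ lies in $\oo_E[X]$
and has unit constant term, whence $x^{-1}\in\oo_E[x]$.
If $R\in\oo_E[X^{\pm1}]$ satisfies $R(1)=1$,
it follows that $R(x)-1\in(x-1)\oo_E[x]\subset\fa$. Thus
\begin{equation}\label{calculus}
x\in K,\quad R(1)=1,\quad \det R(x)\in\oo_E^\times
\quad\Longrightarrow\quad R(x)\in K.
\end{equation}
Taking $R=X^{-1}$, we see that $K$ is a group.
It is compact, open, and stable under $*$ and $\theta$.

When $N=2n+1$, the group $\K_m$ is of this form.
Indeed, put $d_m=\diag(I_n,1,\varpi^mI_n)$ and
\begin{equation}\label{am}
\fa_m=
d_m
\begin{pmatrix}
\oo_E&\oo_E&\oo_E\\ \pp_E^m&\pp_E^m&\pp_E^m\\ \oo_E&\oo_E&\oo_E
\end{pmatrix}
d_m^{-1}
=
\begin{pmatrix}
\oo_E&\oo_E&\pp_E^{-m}\\ \pp_E^m&\pp_E^m&\oo_E\\ \pp_E^m&\pp_E^m&\oo_E
\end{pmatrix}.
\end{equation}
By the first expression, $\fa_m$ is conjugate to a right ideal of $\M_N(\oo_E)$,
so that $\fa_m\fa_m\subset\fa_m$.
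The second is symmetric about the antidiagonal, so that $\fa_m^*=\fa_m$.

\subsection{Norms and orbital integrals}
For $\delta\in G$, write $\tl\delta=\delta\rtimes\theta$
and $\NN(\delta)=\delta\theta(\delta)=\delta(\delta^*)^{-1}$.
Conjugating $\tl\delta$ by $g\in G$ replaces $\delta$ with $g\delta g^*$, and
\begin{equation}\label{equiv}
\NN(g\delta g^*)=g\NN(\delta)g^{-1}.
\end{equation}
If $y=\NN(\delta)$, then $\delta^*=y^{-1}\delta$
and $y^*=\delta^{-1}\delta^*=\delta^{-1}y^{-1}\delta$. Hence
\begin{equation}\label{star}
R(y)^*=\delta^{-1}\,\overline{R}(y^{-1})\,\delta
\qquad\text{for all } R\in E[X^{\pm1}].
\end{equation}

Let $\gamma\in H$ be strongly regular semisimple,
that is, with distinct eigenvalues.
An element $\gamma'\in H$ is stably conjugate to $\gamma$
if it has the same characteristic polynomial,
and $\gamma$ is a \emph{norm} of $\tl\delta$
if $\NN(\delta)$ has that characteristic polynomial.
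In these cases, by \eqref{equiv} and \eqref{star},
the centralizers $H_{\gamma'}$ and $G_{\tl\delta}$ are both given by
\[
\{R(y)\mid R\in E[X],\ R(y)\overline{R}(y^{-1})=1\},
\]
with $y=\gamma'$ and $y=\NN(\delta)$, respectively.
So $R(\gamma)\mapsto R(y)$ identifies each of them canonically with $H_\gamma$.
We transport one Haar measure on $H_\gamma$ to all of them,
fix Haar measures on $G$ and $H$, and define
\[
O_{\gamma'}(f^H)=\int_{H/H_{\gamma'}}f^H(h\gamma'h^{-1})\,d\dot h,
\qquad
O_{\tl\delta}(f)=\int_{G/G_{\tl\delta}}f(g\tl\delta g^{-1})\,d\dot g
\]
for $f^H\in C_c^\infty(H)$ and $f\in C_c^\infty(\tl G)$.
We view $H$ as an endoscopic group of $\tl G$ through standard base change.
The transfer factor is then equal to $1$ (\cite[Proposition 4.3]{Oi}),
and the notion of matching in \cite[Section 5.5]{KS} takes the following form.

\begin{defi}\label{match}
The functions $f$ and $f^H$ have \emph{matching orbital integrals} if
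\[
\sum_{\gamma'}O_{\gamma'}(f^H)=\sum_{\tl\delta}O_{\tl\delta}(f)
\]
for all strongly regular semisimple $\gamma\in H$.
Here $\gamma'$ runs over the $H$-conjugacy classes in the stable class of $\gamma$,
and $\tl\delta$ over the $G$-conjugacy classes in $\tl G$ having $\gamma$ as a norm.
\end{defi}

\begin{thm}\label{transfer}
For any $K$ as in Section \ref{sec.groups},
the functions $f=\vol(K)^{-1}\one_{K\rtimes\theta}$ and $f^H=\vol(K_H)^{-1}\one_{K_H}$
have matching orbital integrals.
\end{thm}

Theorem \ref{main2} is the case $\fa=\fa_m$.
The key is the next proposition, whose proof is postponed to Section \ref{sec.norm}.

\begin{prop}\label{bij}
There is a map $P\colon K_H\to K$ with the following properties.
\begin{enumerate}
\item
$\NN(P(\gamma))=\gamma$ for all $\gamma\in K_H$.
\item
For $\gamma_1,\gamma_2\in K_H$ and $g\in G$,
we have $gP(\gamma_1)g^*=P(\gamma_2)$
if and only if $g\in H$ and $g\gamma_1g^{-1}=\gamma_2$.
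\item
Every element of $K$ equals $kP(\gamma)k^*$ for some $k\in K$ and $\gamma\in K_H$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{transfer}]
Cut each conjugacy class into orbits of $K_H$ or of $K$.
The $K_H$-orbit of $\gamma'$ has measure $\vol(K_H)/\vol(K_H\cap H_{\gamma'})$,
and similarly for the $K$-orbit of $\tl\delta$.
Therefore the two sides in Definition \ref{match} are
\[
\sum_{\gamma'}\vol(K_H\cap H_{\gamma'})^{-1}
\qquad\text{and}\qquad
\sum_{\tl\delta}\vol(K\cap G_{\tl\delta})^{-1},
\]
where now $\gamma'$ runs over the $K_H$-conjugacy classes in $K_H$
which are stably conjugate to $\gamma$,
and $\tl\delta$ over the $K$-conjugacy classes in $K\rtimes\theta$
having $\gamma$ as a norm.
By Proposition \ref{bij},
the map $\gamma'\mapsto\tl\delta=P(\gamma')\rtimes\theta$
is a bijection between the two index sets, and $G_{\tl\delta}=H_{\gamma'}$.
The measures on these two groups agree since $\NN(\delta)=\gamma'$.
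So corresponding terms are equal.
\end{proof}

\section{A polynomial inverse of the norm correspondence}\label{sec.norm}
In this section we construct the map of Proposition \ref{bij}.

\subsection{Two lemmas}
Both lemmas produce elements of $K$ by means of \eqref{calculus}.

\begin{lem}\label{poly}
There exists $P\in\oo_E[X^{\pm1}]$ such that
$\overline{P}(X^{-1})=X^{-1}P(X)$, and $P(x)\in K$ for all $x\in K$.
\end{lem}
\begin{proof}
Choose an odd integer $d=2r+1>N$ and a monic polynomial $\varphi\in\oo_F[X]$
of degree $d$ whose reduction is irreducible over $k_F$.
Since $d$ is odd, the reduction stays irreducible over $k_E$.
Let $\Phi(X,Y)=Y^d\varphi(X/Y)$, and define
\[
P(X)=X^{-r}\,\Phi\bigl(\alpha+\overline{\alpha}X,\ \epsilon(1-X)\bigr).
\]
Each of the two arguments $l(X)$ of $\Phi$ satisfies $\overline{l}(X^{-1})=X^{-1}l(X)$.
Hence $\overline{P}(X^{-1})=X^{2r-d}P(X)=X^{-1}P(X)$.
Also $P(1)=\Phi(1,0)=1$.

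Let $\zeta$ be an eigenvalue of $x\in K$.
It is a unit of $E(\zeta)$,
and the residue field $k'$ of $E(\zeta)$ has degree at most $N<d$ over $k_E$.
Thus $(0,0)$ is the only zero of $\Phi$ in $k'\times k'$.
The reduction of $(\alpha+\overline{\alpha}\zeta,\epsilon(1-\zeta))$ is not $(0,0)$,
for if its second entry is $0$, then its first entry is $1$.
So $P(\zeta)$ is a unit.
It follows that $\det P(x)\in\oo_E^\times$, and \eqref{calculus} gives $P(x)\in K$.
\end{proof}

\begin{lem}\label{herm}
If $x\in K$ and $x^*=x$, then $x=kk^*$ for some $k\in K$.
\end{lem}
\begin{proof}
Since $x^*=x$, the characteristic polynomial $\chi$ of $x$ lies in $\oo_F[X]$.
Consider the finite $\oo_F$-algebra $A=\oo_F[X]/((X-1)\chi)$, in which $X$ is a unit.

Every unit of $A$ is a norm $b\overline{b}$ with $b\in A\otimes_{\oo_F}\oo_E$.
To see this, let $\fr$ be the Jacobson radical of $A$.
The assertion holds modulo $\fr$, because $A/\fr$ is a product of finite fields $k'$,
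and the norm from the quadratic \'etale algebra $k'\otimes_{k_F}k_E$ to $k'$ is onto.
For $c\in\fr^i$ with $i\geq1$, the norm of $1+\alpha c$ is $1+c$ modulo $\fr^{2i}$.
As $A$ is $\fr$-adically complete, the assertion follows by successive approximation.

Hence there is $R\in\oo_E[X]$ with $R\overline{R}\equiv X\bmod(X-1)\chi$.
Then $R(1)\overline{R(1)}=1$,
so after dividing $R$ by $R(1)$ we may assume that $R(1)=1$.
The element $k=R(x)$ satisfies $kk^*=R(x)\overline{R}(x)=x$.
In particular $\det k$ is a unit, and $k\in K$ by \eqref{calculus}.
\end{proof}

\subsection{Conjugacy classes and twisted conjugacy classes}\label{sec.proof}
We show that evaluating the Laurent polynomial $P$ of Lemma \ref{poly}
gives the required map.

\begin{proof}[Proof of Proposition \ref{bij}]
(1)
For $\gamma\in K_H$, we have
$P(\gamma)^*=\overline{P}(\gamma^{-1})=\gamma^{-1}P(\gamma)$,
and hence $\NN(P(\gamma))=\gamma$.

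(2)
By (1) and \eqref{equiv}, the equation $gP(\gamma_1)g^*=P(\gamma_2)$
forces $g\gamma_1g^{-1}=\gamma_2$.
Whenever $g\gamma_1g^{-1}=\gamma_2$, we have $gP(\gamma_1)g^*=P(\gamma_2)gg^*$,
which is $P(\gamma_2)$ exactly when $g\in H$.

(3)
Let $\delta\in K$. Put $y=\NN(\delta)\in K$ and $x=P(y)^{-1}\delta\in K$.
By \eqref{star}, we have $P(y)^*=\delta^{-1}y^{-1}P(y)\delta$. Therefore
\[
x^*=\delta^*\bigl(P(y)^*\bigr)^{-1}
=y^{-1}\delta\cdot\delta^{-1}P(y)^{-1}y\delta=x.
\]
Write $x=kk^*$ with $k\in K$ by Lemma \ref{herm}, and put $\gamma=k^{-1}yk\in K$.
Then
\[
\delta=P(y)kk^*=kP(\gamma)k^*.
\]
It remains to see that $\gamma\in H$.
By \eqref{equiv}, we have $\NN(P(\gamma))=k^{-1}yk=\gamma$.
So \eqref{star}, applied to $P(\gamma)$ in place of $\delta$,
gives $\gamma^*=P(\gamma)^{-1}\gamma^{-1}P(\gamma)=\gamma^{-1}$.
\end{proof}

\section{$L$-packets and local newforms}\label{sec.newforms}
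From now on $N=2n+1$.
We first count the fixed vectors in a whole $L$-packet,
and then show that only its generic member contributes.

\subsection{The local Langlands correspondence and newforms for $\GL_N$}\label{sec.LLC}
Let $U$ be the group of upper triangular unipotent matrices in $H$.
An irreducible representation $\pi$ of $H$ is \emph{generic}
if it has a nonzero linear form which transforms under $U$
by $u\mapsto\psi_E(u_{1,2}+\dots+u_{n,n+1})$.

A tempered $L$-parameter $\phi$ of $H$ is an $N$-dimensional
conjugate orthogonal representation of $W_E\times\SL_2(\C)$
which is bounded on the Weil group $W_E$.
Its conductor $c(\phi)$ is defined by
$\varepsilon(s,\phi,\psi_E)=q^{c(\phi)(1-2s)}\varepsilon(1/2,\phi,\psi_E)$.
Let $\pi_\phi$ be the irreducible representation of $G$ with parameter $\phi$.
It is tempered, hence generic, and its conductor is $c(\phi)$.
We quote three results.

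\begin{itemize}
\item[(A)]
(\cite[Theorems 2.5.1 and 3.2.1]{Mok})
The irreducible tempered representations of $H$
are partitioned into finite sets $\Pi_\phi$, indexed by the tempered $L$-parameters.
For each $\phi$, there is an operator $I$ on $\pi_\phi$
with $I^2=1$ and $I\pi_\phi(g)=\pi_\phi(\theta(g))I$ such that
\[
\sum_{\pi\in\Pi_\phi}\tr\,\pi(f^H)
=\tr\left(\int_Gf(g\rtimes\theta)\,\pi_\phi(g)I\,dg\right)
\]
whenever $f$ and $f^H$ have matching orbital integrals.
\item[(B)]
(\cite[Theorem 3.1]{At})
Each $\Pi_\phi$ has at most one generic member.
\item[(C)]
(\cite[(5.1)]{JPSS}, \cite{J}, \cite[Theorem 1]{Re})
Let $\Gamma_m\subset\GL_N(\oo_E)$ consist of the matrices
whose last row is congruent to $(0,\dots,0,1)$ modulo $\pp_E^m$.
Then $\dim\pi_\phi^{\Gamma_m}$ is $0$ for $m<c(\phi)$,
is $1$ for $m=c(\phi)$, and is $N$ for $m=c(\phi)+1$.
\end{itemize}

The proof of (B) in \cite{At} does not use the Gan--Gross--Prasad conjecture.

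\subsection{Fixed vectors in an $L$-packet}
The deduction in this subsection is that of \cite[Section 4.2]{AOY}.

\begin{thm}\label{packet}
Put $s_m=\sum_{\pi\in\Pi_\phi}\dim\pi^{\K_{m,H}}$.
Then $s_m=0$ for $m<c(\phi)$, $s_m=1$ for $m=c(\phi)$, and $s_m>0$ for $m>c(\phi)$.
\end{thm}
\begin{proof}
By (A) and Theorem \ref{transfer},
$s_m$ is the trace of the involution $I$ on $\pi_\phi^{\K_m}$. Hence
\[
0\leq s_m\leq\dim\pi_\phi^{\K_m},\qquad s_m\equiv\dim\pi_\phi^{\K_m}\pmod 2.
\]
By \eqref{am}, a permutation matrix conjugates $d_m^{-1}\K_md_m$ to $\Gamma_m$.
So (C) shows that $s_m=0$ for $m<c(\phi)$, that $s_{c(\phi)}=1$,
and that $s_{c(\phi)+1}$ is odd.
Finally, the element $z=\diag(\varpi I_n,1,\varpi^{-1}I_n)$ of $H$
satisfies $z\fa_{m+2}z^{-1}\subset\fa_m$.
Thus $z\K_{m+2,H}z^{-1}\subset\K_{m,H}$, and $s_{m+2}\geq s_m$ for all $m\geq0$.
\end{proof}

\subsection{Genericity}\label{sec.generic}
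Let $H'\cong\UU_{2n}$ be the stabilizer in $H$ of the $(n+1)$-st basis vector.
Fix $m\geq0$ and put $K'=\K_{m,H}\cap H'$.
The matrix $d_m$ normalizes $H'$, and
$K'=d_m(H'\cap\GL_N(\oo_E))d_m^{-1}$ is a hyperspecial subgroup of $H'$.

\begin{thm}\label{generic}
An irreducible tempered representation $\pi$ of $H$ with $\pi^{K'}\neq0$ is generic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main1}]
Assertion (1) follows from Theorem \ref{generic} since $K'\subset\K_{m,H}$.
If $\pi\in\Pi_\phi$ is generic, then by (B) and (1),
the other members of $\Pi_\phi$ have no nonzero $\K_{m,H}$-fixed vector.
Hence $\dim\pi^{\K_{m,H}}=s_m$, and (2) follows from Theorem \ref{packet}.
\end{proof}

It remains to prove Theorem \ref{generic}, for which we may assume that $n\geq1$.
We need two simple lemmas.
Let $T\cong(E^\times)^n$ be the diagonal torus of $H'$,
let $B'=T(U\cap H')$, and let $\delta_{B'}$ be the modulus character of $B'$.
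For $1\leq j\leq n$, put
\[
z_j=\diag(\varpi I_j,I_{N-2j},\varpi^{-1}I_j)\in T.
\]
For $\xi\in(\C^\times)^n$, let $\chi_\xi$ be the unramified character of $T$
with $\chi_\xi(z_j)=\xi_1\cdots\xi_j$ for all $j$.

\begin{lem}\label{large}
Let $\Sigma$ be a representation of $H'$ generated by a nonzero $K'$-fixed vector $v$.
Then there exist $\xi\in(\C^\times)^n$ with $|\xi_1|\geq\dots\geq|\xi_n|\geq1$
and $\lambda\in\Hom_{B'}(\Sigma,\delta_{B'}^{1/2}\chi_\xi)$ with $\lambda(v)=1$.
\end{lem}
\begin{proof}
Conjugating by $d_m$, we may assume that $m=0$.
Let $\Ind(\xi)$ be the normalized induction of $\chi_\xi$ from $B'$ to $H'$.
Its $K'$-fixed line is spanned by a function $f_\xi$ with $f_\xi(1)=1$.
Being cyclic, $\Sigma$ has an irreducible quotient, in which $v$ has nonzero image.
Like every irreducible representation with a nonzero $K'$-fixed vector,
this quotient embeds into some $\Ind(\xi)$ (\cite[Proposition 2.6]{C2}).
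So there is an $H'$-map $\Sigma\to\Ind(\xi)$ sending $v$ to $f_\xi$.
Among the members of the Weyl group orbit of $\xi$ which admit such a map,
choose one maximizing $\prod_i|\xi_i|^{n+1-i}$, and call it $\xi$ again.

The simple reflection $\sigma_i$ exchanges $\xi_i$ and $\xi_{i+1}$ if $i<n$,
and inverts $\xi_n$ if $i=n$.
Put $(y_i,q_i)=(\xi_i/\xi_{i+1},q^2)$ for $i<n$, and $(y_n,q_n)=(\xi_n,q)$.
Suppose that $|y_i|<1$ for some $i$.
Then the rank one intertwining integral $\Ind(\xi)\to\Ind(\sigma_i\xi)$ converges,
and it sends $f_\xi$ to
\[
\Bigl(1+(1-q_i^{-1})\sum_{k\geq1}y_i^k\Bigr)f_{\sigma_i\xi}
=\frac{1-q_i^{-1}y_i}{1-y_i}\,f_{\sigma_i\xi}\neq0.
\]
This is the Gindikin--Karpelevich formula for $\SL_2(E)$ or $\SL_2(F)$
(\cite[Section 3]{C2}).
As $\sigma_i$ increases the product above, we contradict the choice of $\xi$.
Hence $|y_i|\geq1$ for all $i$.
Composing $\Sigma\to\Ind(\xi)$ with evaluation at $1$, we obtain $\lambda$.
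\end{proof}

For $r\geq0$, let $D_r=\GL_r(E)\ltimes E^r$ be the mirabolic group
of matrices in $\GL_{r+1}(E)$ with last row $(0,\dots,0,1)$,
and let $Y_r\subset D_r$ be its upper triangular unipotent subgroup.
The next lemma is a variant of an argument of Bernstein--Zelevinsky \cite[Section 3]{BZ}.
Recall that taking coinvariants under a unipotent group,
possibly twisted by a character, is an exact functor (\cite[Proposition 1.9]{BZ}).

\begin{lem}\label{mira}
Let $\tau$ be a representation of $D_r$,
and let $w\in\tau$ be a nonzero $\GL_r(\oo_E)$-fixed vector.
Then there exist $a_1,\dots,a_r\in E$ and a linear form $\ell$ on $\tau$
with $\ell(w)\neq0$ which transforms under $Y_r$
by $u\mapsto\psi_E(\sum_ja_ju_{j,j+1})$.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
The $E^r$-submodule generated by $w$ has an irreducible quotient,
which is a character $\nu$ of $E^r$.
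By exactness, $w$ has nonzero image in the twisted coinvariants $\tau_{E^r,\nu}$.
Since $w$ is fixed by $\GL_r(\oo_E)$,
the same holds for every $\GL_r(\oo_E)$-conjugate of $\nu$.
So we may assume that $\nu(b)=\psi_E(a_rb_r)$ for some $a_r\in E$, possibly zero.
This character is fixed by the subgroup $D_{r-1}$ of $\GL_r(E)$,
which therefore acts on $\tau_{E^r,\nu}$.
As $Y_r=Y_{r-1}\ltimes E^r$,
it suffices to apply the induction hypothesis to the image of $w$ in $\tau_{E^r,\nu}$.
\end{proof}

Next we recall the Satake isomorphism (\cite[Section 4.2]{Car}) in the form that we need.
Let $MZ\supset B'$ be the Siegel parabolic subgroup of $H'$,
with unipotent radical $Z$.
We identify its Levi subgroup $M$ with $\GL_n(E)$ by the upper left block,
so that $M_0=\GL_n(\oo_E)$ is contained in $K'$.
Let $\tau$ be a representation of $M$,
and let $LV$ be a standard parabolic subgroup of $M$,
whose Levi subgroup $L$ has Weyl group $W_L$.
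The Satake isomorphism identifies the spherical Hecke algebra of $L$ with
$\RR_L=\C[X_1^{\pm1},\dots,X_n^{\pm1}]^{W_L}$.
We let $\RR_L$ act on $(\tau_V)^{L\cap M_0}$
through the representation $\delta_{LVZ}^{-1/2}\otimes\tau_V$ of $L$,
which is the normalized Jacquet module of $\delta_{MZ}^{-1/2}\otimes\tau$. Then:
\begin{itemize}
\item[(S1)]
the projection $\tau^{M_0}\to(\tau_V)^{L\cap M_0}$ is linear over $\RR_M\subset\RR_L$;
\item[(S2)]
if $z_j$ is central in $L$, then $X_1\cdots X_j\in\RR_L$
acts as $\delta_{B'}(z_j)^{-1/2}\tau(z_j)$.
\end{itemize}
Indeed, by the Iwasawa decomposition,
the projection carries the action of a spherical function on $M$
to that of its constant term along $V$, which has the same Satake transform.
This is (S1).
In (S2), the monomial is the Satake transform of
the characteristic function of $z_j(L\cap M_0)$,
and $\delta_{LVZ}(z_j)=\delta_{B'}(z_j)$.

\begin{proof}[Proof of Theorem \ref{generic}]
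For $1\leq j\leq n$, let $Q_j\supset U$ be the parabolic subgroup of $H$
with Levi subgroup $\GL_j(E)\times\UU_{N-2j}$, and let $U_j$ be its unipotent radical.
The element $z_j$ is central in this Levi subgroup,
and the Jacquet module $\pi_{U_j}$ has finite length.
Since $\pi$ is tempered, Casselman's criterion (\cite[Proposition III.2.2]{W})
says that the eigenvalues of $z_j$ on $\pi_{U_j}$
have absolute value at most $\delta_{Q_j}(z_j)^{1/2}$.
Now $z_j$ acts on $\mathrm{Lie}(U)/\mathrm{Lie}(U\cap H')\cong E^n$
by $\diag(\varpi I_j,I_{n-j})$, so that
\[
\delta_{Q_j}(z_j)^{1/2}=q^{-j}\,\delta_{B'}(z_j)^{1/2}<\delta_{B'}(z_j)^{1/2}.
\]
Consequently, there is a monic polynomial $R\in\C[X]$,
\emph{all of whose roots have absolute value less than $1$}, such that
\begin{equation}\label{kill}
R\bigl(\delta_{B'}(z_j)^{-1/2}\pi(z_j)\bigr)=0
\quad\text{on }\pi_{U_j}\qquad(1\leq j\leq n).
\end{equation}
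Take $0\neq v\in\pi^{K'}$,
and let $\Sigma\subset\pi$ be the $H'$-subrepresentation generated by $v$.
Using the action of $\RR_M$ for $\tau=\Sigma|_M$, we define
\[
S=\prod_{\emptyset\neq J\subset\{1,\dots,n\}}R\Bigl(\prod_{i\in J}X_i\Bigr)\in\RR_M,
\qquad
w=S\cdot v\in\Sigma^{M_0}.
\]

First, \emph{the image of $w$ in $\pi_{U_j}$ is zero for every $j$}.
To see this, take $L=\GL_j(E)\times\GL_{n-j}(E)$, for which $V=M\cap U_j$.
We have $S=R(X_1\cdots X_j)S'$ with $S'\in\RR_L$.
By (S1) and (S2), the image of $w$ in $\Sigma_V$
lies in the image of the operator $R(\delta_{B'}(z_j)^{-1/2}\pi(z_j))$.
The natural map $\Sigma_V\to\pi_{U_j}$ commutes with $z_j$,
so the claim follows from \eqref{kill}.

Second, \emph{the image of $w$ in $\pi_Z$ is nonzero}.
Let $\xi$ and $\lambda$ be as in Lemma \ref{large}.
By (S1) and (S2) for $L=T$, we have $\lambda(w)=S(\xi)$.
This is nonzero, since $|\prod_{i\in J}\xi_i|\geq1$ for every $J$.
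As $\lambda$ is $Z$-invariant, $w$ has nonzero image in $\Sigma_Z$,
and $\Sigma_Z\to\pi_Z$ is injective by exactness.

Finally, taking the upper left block of size $n+1$
gives an isomorphism $MU_n/Z\cong D_n$,
which carries $U/Z$ onto $Y_n$ and $M_0$ onto $\GL_n(\oo_E)$.
Apply Lemma \ref{mira} to the image of $w$ in $\pi_Z$.
We obtain a linear form $\ell$ on $\pi$ with $\ell(w)\neq0$
which transforms under $U$ by $u\mapsto\psi_E(\sum_{j=1}^na_ju_{j,j+1})$.
If some $a_j$ were zero, this character would be trivial on $U_j$.
Then $\ell$ would factor through $\pi_{U_j}$, and $\ell(w)$ would vanish.
Hence all $a_j$ are nonzero.
Translating $\ell$ by a suitable element of $T$ makes them all equal to $1$,
and so $\pi$ is generic.
\end{proof}

\begin{rem}
Temperedness was used only to keep the roots of $R$ inside the unit disc.
Thus Theorem \ref{generic} and Theorem \ref{main1} (1) hold for every irreducible $\pi$
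such that, for each $j$, the eigenvalues of $\delta_{Q_j}(z_j)^{-1/2}\pi(z_j)$
on $\pi_{U_j}$ have absolute value less than $q^j$.
\end{rem}

\end{document}
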